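\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\, \mathrm{d}}

\begin{document}

\title[Prescribed correlations and entropy]
{Lattice dynamical systems with \\[2mm]
prescribed correlations and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
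Baake and Ward showed that Ledrappier's shift, which has zero entropy
and entropy rank one, has the same diffraction as planar coin tossing.
We prove that this phenomenon occurs for every system and at every
finite order of correlation. Given an ergodic measure $\mu$ on a
$\ZZ^d$-shift over a finite alphabet, an integer $k$ and a number $t$
between $0$ and the entropy of $\mu$, there is an ergodic measure of
entropy $t$ with exactly the same $k$-point correlations as $\mu$. It
can even be chosen to agree with $\mu$ on every union of $k$
coordinate hyperplanes. In particular, no diffraction measure, and no
collection of correlation functions of bounded order, forces positive
entropy. An example shows that such correlations can force entropy
rank $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

Kinematic diffraction records the Fourier transform of the
autocorrelation of a structure \cite{Hof}, and hence depends on its
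two-point correlations only. Structures with the same autocorrelation
are called homometric. A basic part of the inverse problem is to
decide which properties are shared by all members of a homometry
class, and how the answer changes when correlations of higher order
are known as well. For pure point diffraction, there are positive
results. It implies zero entropy for Delone sets of finite local
complexity with uniform cluster frequencies \cite{BLR}, and, in the
absence of extinctions, the two- and three-point correlations
determine the system \cite{LM}. The general question whether finitely
many orders of correlation can determine an ergodic system is raised
in \cite[Sec.~12]{DM}.

In the presence of continuous spectrum, our knowledge rests on
examples. The Rudin--Shapiro comb is homometric to fair coin tossing
\cite{HB}, and Bernoullisation provides combs with the same
diffraction and any entropy between $0$ and $\log 2$ \cite{BG}. Baake
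and Ward \cite{BW} proved that Ledrappier's planar shift \cite{L},
which has zero entropy although its rows are i.i.d., is homometric to
planar coin tossing. Here, the three-point correlations tell the two
systems apart; see \cite{BG2} for a survey. For each $k$, there are
also mixing processes of zero entropy in which any $k$ variables are
independent. They were constructed by Flaminio \cite{F} on $\ZZ$, and
the algebraic shifts studied by Einsiedler and Ward \cite{EW} provide
planar ones. All these constructions imitate an i.i.d.\ process, and
make essential use of its special structure.

In this article, we remove the assumption on the process to be
imitated. Let $\mu$ be \emph{any} ergodic measure on a $\ZZ^d$-shift
over a finite alphabet, with entropy $h(\mu)$, and let $k\in\NN$. Our
main result, Theorem~\ref{thm:main}, says that every $t\in[0,h(\mu)]$
is the entropy of an ergodic measure whose correlations up to order
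$k$ coincide with those of $\mu$, exactly and at all distances. In
addition, one can keep the joint law of any $k$ lattice hyperplanes,
with directions from a prescribed finite set. In the plane, every
ergodic system of positive entropy thus has a counterpart of entropy
rank one, with the same diffraction and the same statistics on any $k$
rows and columns. We also show that, in this generality, the interval
$[0,h(\mu)]$ cannot be enlarged, the entropy rank cannot be pushed
below $d-1$, ergodicity cannot be replaced by unique ergodicity, and
the alphabet has to be finite.

The difficulty is that infinitely many constraints of unbounded range
have to be met exactly, while entropy has to be removed on a fixed
finite scale if the loss is to survive the passage to infinite volume.
We combine convex duality with an estimate from multiparty
communication complexity \cite{BNS} and the maximum principle to solve
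a finite version of this problem in Section~\ref{sec:finite}. This
allows us to remove a fixed fraction of the entropy in
Section~\ref{sec:step}, and a category argument completes the proof in
Section~\ref{sec:main}. The limits of the result are the subject of
Section~\ref{sec:sharp}.

\section{Correlations and entropy of ergodic subshifts}\label{sec:setup}

Let $A$ be a finite alphabet, $d\ge 1$ and $\XX=A^{\ZZ^d}$, with the
shift action $(\alpha^z w)_x=w_{x+z}$. The set $\cM$ of invariant
probability measures on $\XX$ is compact and metrisable in the weak
topology, and the ergodic measures form a $G_\delta$ subset of it. We
write $\mu_S$ for the marginal of $\mu$ on $S\subset\ZZ^d$.

A choice of weights $\tau\colon A\to\CC$ turns $w\in\XX$ into the
Dirac comb $\omega=\sum_{x}\tau(w_x)\,\delta_x$. Its $n$-point
correlations are
\begin{equation}\label{eq:corr}
  \langle z_1,\dots,z_n\rangle \,=
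  \lim_{N\to\infty}\frac{1}{(2N+1)^d}\sum_{x\in\ZZ^d\cap[-N,N]^d}\,
  \prod_{i=1}^n \tau(w_{x+z_i})
  \,=\int_\XX \prod_{i=1}^n\tau(v_{z_i})\dd\mu(v),
\end{equation}
where the second equality holds for $\mu$-almost every $w$ when $\mu$
is ergodic. Any of the factors may be replaced by its complex
conjugate, which is marked by a star as in \cite{BW}. The
autocorrelation of $\omega$ is
$\gamma=\sum_z\langle 0^*,z\rangle\,\delta_z$, and its Fourier
transform $\widehat\gamma$ is the diffraction measure. Thus, the
marginals on sets of at most $k$ sites determine all correlations up
to order $k$, for all weights at once.

We shall preserve more than these marginals. Throughout, fix a finite
set $\Phi$ of non-zero homomorphisms $\ZZ^d\to\ZZ$ that contains the
$d$ coordinate functions. By a \emph{hyperplane}, we mean a level set
of some $\varphi\in\Phi$. A subset of $\ZZ^d$ is \emph{$k$-thin} if it
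is contained in a union of $k$ hyperplanes. Every set of at most $k$
sites is $k$-thin, and there are no others when $d=1$. For
$\mu,\nu\in\cM$, we write
\[
   \mu\sim_k\nu \quad\text{if}\quad
   \mu_S=\nu_S \text{ for all $k$-thin sets $S$.}
\]
It suffices to check this for finite $S$, so the equivalence classes
are closed and convex.

Put $Q_N=\{0,\dots,N-1\}^d$, and let $H$ denote Shannon entropy. The
entropy of $\mu\in\cM$ is $h(\mu)=\lim_{N}N^{-d}H(\mu_{Q_N})$. We use
the following standard facts; see \cite{K} for background on
$\ZZ^d$-actions.
\begin{itemize}
\item[(E1)] The function $h$ is upper semicontinuous, and
  $h\bigl(\int\nu\dd P(\nu)\bigr)=\int h(\nu)\dd P(\nu)$ for every
  Borel probability measure $P$ on $\cM$.
\item[(E2)] Let $\mu$ be ergodic and $\delta>0$. By the
  Shannon--McMillan theorem, there are subsets of $A^{Q_N}$ with at
  most $e^{(h(\mu)+\delta)N^d}$ elements whose measure tends to $1$ as
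  $N\to\infty$, while the measure of any subsets with at most
  $e^{(h(\mu)-\delta)N^d}$ elements tends to $0$.
\item[(E3)] If an invariant measure on $\XX\times\XX$ has marginals
  $\mu$ and $\nu$, and the two letters at the origin differ with
  probability at most $\eta\le\frac12$, Fano's inequality gives
  \[
    \lvert h(\mu)-h(\nu)\rvert\,\le\,\psi(\eta)\,:=\,
    -\eta\log\eta-(1-\eta)\log(1-\eta)+\eta\log\lvert A\rvert .
  \]
\item[(E4)] If $\nu'$ is invariant under $L\ZZ^d$, and $\nu\in\cM$ is
  the average of its translates over $Q_L$, subadditivity gives
  $h(\nu)\le L^{-d}H(\nu'_{Q_L})$.
\end{itemize}
Following \cite{BW}, the \emph{entropy rank} of $\mu$ is the largest
rank of a non-trivial subgroup $\Gamma\subset\ZZ^d$ such that
$\mu_\Gamma$ has positive entropy under the action of $\Gamma$. It is
$0$ if there is no such subgroup.

Our construction will first produce a measure that need not be
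ergodic. This can be repaired at the cost of a factor $2$ in the
order.

\begin{lemma}\label{lem:components}
  Let $\mu,\nu\in\cM$ with $\mu$ ergodic and $\nu\sim_{2k}\mu$. Then,
  almost every ergodic component $\nu^*$ of $\nu$ satisfies
  $\nu^*\sim_k\mu$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of a pattern on a finite $k$-thin
set, and put $f_N=N^{-d}\sum_{z\in Q_N}f\circ\alpha^z$. The function
$(f_N-\mu(f))^2$ is a linear combination of functions that each depend
on a $2k$-thin set, so it has the same integral for $\nu$ as for
$\mu$. This integral tends to $0$ because $\mu$ is ergodic. By the
mean ergodic theorem for $\nu$, we get $\nu^*(f)=\mu(f)$ for almost
every component $\nu^*$. There are only countably many such $f$.
\end{proof}

\section{The case of coin tossing}

For orientation, let us recall why linear algebra suffices for the
point correlations of fair coin tossing in the plane. Identify a
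finite set $S\subset\ZZ^2$ with the Laurent polynomial
$f_S=\sum_{x\in S}X_1^{x_1}X_2^{x_2}$ over $\FF_2$. A non-empty finite
set $S_0$ defines the compact group
\[
   \Bigl\{w\in\{\pm1\}^{\ZZ^2} \Bigm|
   \prod_{x\in S_0}w_{x+z}=1\text{ for all }z\in\ZZ^2\Bigr\},
\]
whose Haar measure has zero entropy. The integral of the character
$\prod_{x\in S}w_x$ vanishes unless $f_{S_0}$ divides $f_S$. Newton
polygons add under multiplication, so a non-zero multiple of $f_{S_0}$
has at least as many terms as the convex hull of $S_0$ has vertices.
If there are more than $k$ vertices, any $k$ sites thus carry
independent fair signs. The set $S_0=\{(0,0),(1,0),(0,1)\}$ gives
Ledrappier's shift and the result of \cite{BW} that its diffraction is
Lebesgue measure. The use of polygons with many vertices goes back to
\cite{EW}, where it serves to bound the order of mixing from below.

A general ergodic measure has no such group structure, and its
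correlations may encode rigid constraints on all scales. We shall
still impose an algebraic relation, but on large blocks of letters,
and only at a positive fraction of the available positions.

\section{A finite rearrangement problem}\label{sec:finite}

Fix integers $r\ge2$ and $s\ge8$. Let $\FF$ be the field with
\[
    M\,=\,2^{2^{r+1}s}
\]
elements, choose an additive subgroup $J\subset\FF$ of index $2^s$,
and put
\[
   G\,=\,\{a\in\FF^r\mid a_1a_2\cdots a_r\in J\},\qquad
   \Delta\,=\,2^s\,\one_G-1 .
\]
Then, $\Delta(a)=\sum_\chi\chi(a_1\cdots a_r)$, where $\chi$ runs
through the $2^s-1$ non-trivial additive characters of $\FF$ that are
trivial on $J$. These characters take values in $\{\pm1\}$.

For $n\ge 1$, let $U_n$ be the set of $n\times r$ arrays $u=(u_{ji})$
over $\FF$, with rows $u_1,\dots,u_n\in\FF^r$, and let
\[
   W_n\,=\,\{u\in U_n\mid u_j\in G
   \text{ for at least $n/2$ indices $j$}\}.
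\]
We want to move most of the mass of a given measure on $U_n$ into
$W_n$, without changing the integrals of certain functions. In this
section, $\EE$ denotes the uniform average. A \emph{column product} is
a function $g=g_1\cdots g_r$ on $U_n$, where each $g_i$ is complex
valued, bounded by $1$ in modulus, and independent of the $i$th
column. The following is a version of the discrepancy estimate of
Babai, Nisan and Szegedy \cite{BNS}; compare \cite{YZ} for such
estimates over large fields.

\begin{lemma}\label{lem:disc}
  For any column product $g$ and any $I\subset\{1,\dots,n\}$, one has
  \[
     \Bigl\lvert\,\EE\, g(u)\prod_{j\in I}\Delta(u_j)\Bigr\rvert
     \,\le\, 2^{(1-s)\lvert I\rvert}.
  \]
  In particular, $\lvert G\rvert\le 2^{1-s}M^r$.
\end{lemma}

\begin{proof}
For $u^0,u^1\in U_n$ and $\epsilon\in\{0,1\}^r$, let $u^\epsilon$ be
the array that takes its $i$th column from $u^{\epsilon_i}$. Let $f$
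be a real function on $U_n$. We apply the Cauchy--Schwarz inequality
$r$ times, where the $i$th application removes the factors coming from
$g_i$ and doubles the $i$th column. This gives the usual bound
\[
    \lvert\EE\, gf\rvert^{2^r}\,\le\,
    \EE_{u^0,u^1}\prod_{\epsilon\in\{0,1\}^r}f(u^\epsilon).
\]
For $f(u)=\prod_{j\in I}\chi_j(u_{j1}\cdots u_{jr})$ with non-trivial
characters $\chi_j$, the right-hand side equals
\[
   \prod_{j\in I}\EE\,\chi_j\Bigl(\prod_{i=1}^r
   (u^0_{ji}+u^1_{ji})\Bigr).
\]
The $r$ sums in each factor are independent and uniform on $\FF$, and
the average over the last one vanishes unless one of the others is
zero. Each factor thus lies in $[0,r/M]$. Since $M^{2^{-r}}=2^{2s}$
and $r^{2^{-r}}\le2$, we obtain
$\lvert\EE\,gf\rvert\le2^{(1-2s)\lvert I\rvert}$. Summing over the at
most $2^{s\lvert I\rvert}$ choices of characters proves the first
claim. The case $n=\lvert I\rvert=1$ with $g=1$ gives
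$2^s\lvert G\rvert/M^r-1\le1$, which is the second.
\end{proof}

For the remainder of this section, $V$ is a real vector space spanned
by at most $D$ functions $U_n\to\{0,1\}$, one of which is the constant
$1$, and each of which is independent of at least one column. The next
lemma combines the classical bound for the weights of a threshold
function \cite{M} with a Fourier expansion. For closely related uses
of the missing column, see \cite{HG,N}.

\begin{lemma}\label{lem:threshold}
  Let $f\in V$ and $c\in\RR$. The indicator function of $E=\{f>c\}$ is
  a linear combination of column products, with coefficients whose
  moduli sum to at most $3D^2$.
\end{lemma}

\begin{proof}
Select a basis $f_1,\dots,f_m$ of $V$ from the spanning functions.
Consider the polyhedron of all $b\in\RR^m$ such that
$\sum_i b_if_i\ge1$ on $E$ and $\sum_ib_if_i\le-1$ off $E$. It is
non-empty, as one sees from a large multiple of $f-c'$ with $c'$
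slightly larger than $c$. Its constraint matrix has rank $m$, so it
has a vertex. This vertex solves a non-singular $m\times m$ system
with entries in $\{0,1\}$ and right-hand sides $\pm1$. By Cramer's
rule, multiplication by the modulus of the determinant turns it into
an integer vector with entries bounded by $m!$ in modulus. Hence,
there is an integer valued $f^*\in V$ that is positive on $E$,
negative off $E$, and satisfies $\lvert f^*\rvert\le R:=(D+1)!$.

The Fourier expansion of the indicator function of $\{1,\dots,R\}$ in
$\ZZ/(2R+1)\ZZ$ now gives
\[
   \one_E\,=\sum_{\lvert j\rvert\le R}c_j\,
   \exp\Bigl(\frac{2\pi\mathrm{i}\, jf^*}{2R+1}\Bigr),
   \qquad\text{with } \lvert c_0\rvert\le1 \text{ and }
   \lvert c_j\rvert\le\frac{1}{2\lvert j\rvert}\text{ for } j\ne0.
\]
Here, $\sum_j\lvert c_j\rvert\le2+\log R\le 2+D^2\le3D^2$. Each
exponential is a column product, because $f^*$ is a sum of $r$ real
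functions, the $i$th of which is independent of the $i$th column.
\end{proof}

The key observation is that a set of this kind must meet $W_n$ unless
it is very small. The statement is in the spirit of the lifting
theorems of communication complexity, such as \cite{CFKMP}. Our proof
plays a zero of high order against a growth bound, a device that is
familiar from extremal problems for polynomials \cite{BEK}.

\begin{lemma}\label{lem:hit}
  Let $f\in V$ and $c\in\RR$. If $E=\{f>c\}$ is disjoint from $W_n$,
  then
  \begin{equation}\label{eq:small}
     \lvert E\rvert\,\le\,3D^2\,2^{-sn/4}M^{rn}.
  \end{equation}
\end{lemma}

\begin{proof}
Consider the polynomial
\[
    P(\zeta)\,=\,\EE\,\one_E(u)\prod_{j=1}^n
    \bigl(1+\zeta\,\Delta(u_j)\bigr),
\]
which satisfies $P(0)=\lvert E\rvert/M^{rn}$. Expanding the product
and using Lemmas~\ref{lem:disc} and~\ref{lem:threshold}, we find
\[
   \lvert P(\zeta)\rvert\,\le\,
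   3D^2\bigl(1+2^{1-s}\lvert\zeta\rvert\bigr)^n
   \qquad\text{for all }\zeta\in\CC .
\]
Every $u\in E$ has at least $m=\lceil n/2\rceil$ rows outside $G$, and
each of them contributes a factor $1-\zeta$. Therefore,
$P(\zeta)/(1-\zeta)^m$ is a polynomial. On the circle
$\lvert\zeta\rvert=2^{s-1}$, we have $\lvert1-\zeta\rvert\ge2^{s-2}$,
so the maximum principle gives
\[
   P(0)\,\le\,3D^2\,2^n\,2^{-(s-2)n/2}\,\le\,3D^2\,2^{-sn/4},
\]
where the last step uses $s\ge8$.
\end{proof}

By duality, this turns into the rearrangement we need.

\begin{prop}\label{prop:finite}
  For every probability measure $\pi$ on $U_n$, there are a set
  $E\subset U_n$ that satisfies \eqref{eq:small} and a probability
  measure $\pi'$ on $U_n$ such that
  \[
     \pi'(W_n)\,\ge\,1-\pi(E)\qquad\text{and}\qquad
     \pi'(f)=\pi(f)\quad\text{for all }f\in V.
  \]
\end{prop}

\begin{proof}
Among the sets that satisfy \eqref{eq:small}, let $E$ be one of
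largest $\pi$-measure. The probability measures $\pi'$ with
$\pi'(W_n)\ge1-\pi(E)$ form a compact convex set $\mathcal C$. If none
of them agreed with $\pi$ on $V$, the separation theorem in the dual
of $V$ would give some $f\in V$ with $\pi'(f)<\pi(f)$ for all
$\pi'\in\mathcal C$.

Let $u^*$ maximise $f$ on the non-empty set $W_n$. The set
$E_f=\{f>f(u^*)\}$ is disjoint from $W_n$, so $\pi(E_f)\le\pi(E)$ by
Lemma~\ref{lem:hit}. Now, keep $\pi$ on $E_f$ and move all remaining
mass to $u^*$. The resulting measure lies in $\mathcal C$, and the
integral of $f$ has not decreased. This is a contradiction.
\end{proof}

\section{Removing a fraction of the entropy}\label{sec:step}

We return to the shift space. The elements of $\FF$ will label the
typical patterns on a large block, and the Shannon--McMillan theorem
will make the set $E$ of Proposition~\ref{prop:finite} negligible.

\begin{prop}\label{prop:step}
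  For any $k\in\NN$ and $\varepsilon>0$, there is a constant
  $\kappa\in(0,1)$ with the following property. For every ergodic
  $\mu\in\cM$ with $h(\mu)>0$, there is an ergodic $\nu\sim_k\mu$ with
  \[
     h(\mu)-\varepsilon\,\le\,h(\nu)\,\le\,(1-\kappa)\,h(\mu).
  \]
\end{prop}

\begin{proof}
\emph{Step 1: Blocks, cells and colours.}
Put $r=2k+1$, and let $\lVert\varphi\rVert$ be the sum of the moduli
of the coefficients of $\varphi\in\Phi$. Choose $y\in\ZZ^d$ with
positive entries such that
$\lvert\varphi(y)\rvert\ge\lVert\varphi\rVert$ for all
$\varphi\in\Phi$; a large multiple of any positive vector outside the
kernels will do. Then, choose $q\in\NN$ so large that, with $p=q^d$,
\[
   y,2y,\dots,ry\in Q_q,\qquad
   q\ge r\max_{\varphi\in\Phi}\lvert\varphi(y)\rvert,\qquad
   r/p\le\tfrac12,\qquad \psi(r/p)\le\varepsilon .
\]
We set $\theta=1/(2^{r+1}p)$ and $\kappa=\theta/10$. None of these
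choices depends on $\mu$.

For an integer $\ell$ to be fixed below, call the sets $\ell z+Q_\ell$
\emph{blocks} and the sets $q\ell z+Q_{q\ell}$ \emph{cells}, where
$z\in\ZZ^d$. The block $\ell z+Q_\ell$ receives the \emph{colour}
$i\in\{1,\dots,r\}$ if $z\in iy+q\ZZ^d$. So, each cell consists of $p$
blocks, one of each colour and $p-r$ uncoloured ones.

If a level set of $\varphi$ meets both $\ell z+Q_\ell$ and
$\ell z'+Q_\ell$, then
$\lvert\varphi(z-z')\rvert<\lVert\varphi\rVert$. On the other hand, if
these blocks have colours $i\ne i'$, then
$\varphi(z-z')\in(i-i')\varphi(y)+q\ZZ$. By the choice of $q$, all
elements of this coset have modulus at least
$\lvert\varphi(y)\rvert\ge\lVert\varphi\rVert$. A hyperplane thus
meets at most one colour, and
\begin{equation}\label{eq:colour}
   \text{every $2k$-thin set avoids all blocks of some colour.}
\end{equation}

\emph{Step 2: Choice of the scale.}
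Write $h=h(\mu)$, and choose $0<\delta\le1/(2p)$ such that
\begin{equation}\label{eq:delta}
   \delta\log\lvert A\rvert+(1-\theta/8)(h+\delta)\,<\,(1-\kappa)h .
\end{equation}
Given $\ell$, let $s$ be the least integer with
$M=2^{2^{r+1}s}\ge e^{(h+\delta)\ell^d}$, and define $\beta$ by
\begin{equation}\label{eq:beta}
   p\,\ell^d\beta\,=\,(p+2)\log2+\delta p\,\ell^d\log\lvert A\rvert
   +p\log M-\frac{s}{8}\log2 .
\end{equation}
We have $s\log2=\theta p\log M$, and $\ell^{-d}\log M\to h+\delta$ as
$\ell\to\infty$. Hence, $\beta$ tends to the left-hand side of
\eqref{eq:delta}. Using (E2), we fix $\ell$ so large that $s\ge8$,
that $\beta<(1-\kappa)h$, and that some $T\subset A^{Q_\ell}$
satisfies
\[
    \lvert T\rvert\le M\qquad\text{and}\qquad
    \mu_{Q_\ell}(T)\ge1-\delta^2 .
\]
Take $\FF$ and $G$ as in Section~\ref{sec:finite}, and fix a
surjection $\iota\colon\FF\to T$ with a right inverse $\sigma$. In a
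given configuration, a block is \emph{typical} if it carries a
translate of a pattern from $T$. A cell is \emph{free} if its $r$
coloured blocks are typical. It is \emph{special} if, in the order of
their colours, these blocks carry $\iota(a_1),\dots,\iota(a_r)$ for
some $a\in G$.

\smallskip
\emph{Step 3: Rearrangement in a large box.}
Let $\Lambda=\{-Nq\ell,\dots,Nq\ell-1\}^d$, which consists of
$n=(2N)^d$ cells, and let $w$ be a random pattern with law
$\mu_\Lambda$. Let $\xi$ record the set of free cells, together with
all letters of $w$ outside the coloured blocks of the free cells. In
particular, $\xi$ determines which blocks are typical. We call $\xi$
\emph{regular} if at most $\delta pn$ blocks are atypical. By Markov's
inequality, this has probability at least $1-\delta$. For regular
$\xi$, the number $m=m(\xi)$ of free cells satisfies
$m\ge n-\delta pn\ge n/2$.

Condition on a regular value of $\xi$. Applying $\sigma$ to the
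coloured blocks of the free cells gives a random array $u\in U_m$,
with one row for each free cell and one column for each colour. Let
$\pi_\xi$ be its conditional law. Conversely, any $u'\in U_m$ defines
a pattern $w(\xi,u')$ on $\Lambda$, where these blocks are filled by
means of $\iota$. Clearly, $w(\xi,u)=w$.

Let $V_\xi$ be spanned by the constant $1$ and the indicator functions
of the sets
\[
    \{u'\in U_m\mid w(\xi,u')|_S=v\},
\]
where $S$ is the intersection of $\Lambda$ with a union of $2k$
hyperplanes and $v\in A^S$. By \eqref{eq:colour}, each of these
functions is independent of some column. Only $O(N)$ hyperplanes meet
$\Lambda$, each in $O(N^{d-1})$ sites. The number of spanning
functions is therefore bounded by some $D=D(N)$, independent of $\xi$,
with
\begin{equation}\label{eq:D}
    \log D\,=\,O(N^{d-1}+\log N)\,=\,o(N^d).
\end{equation}
Proposition~\ref{prop:finite} provides a set $E_\xi\subset U_m$ and a
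measure $\pi'_\xi$. Given $w$, draw $u'$ according to $\pi'_\xi$ and
put $w'=w(\xi,u')$. If $\xi$ is not regular, put $w'=w$. By
construction, $w$ and $w'$ have the same law on every $2k$-thin subset
of $\Lambda$, they agree outside the coloured blocks, and they have
the same atypical blocks.

Let us count the patterns $w$ for which $\xi$ is regular and
$u\in E_\xi$. There are at most $2^{pn}$ choices for the set of
atypical blocks, which determines the free cells and $m$. There are at
most $\lvert A\rvert^{\delta pn\ell^d}$ choices for the contents of
the atypical blocks, and then at most $M^{pn-rm}$ ways to complete
$\xi$. Finally, there are at most $3D^22^{-sm/4}M^{rm}$ choices for
$u$. As $m\ge n/2$ and $\lvert\Lambda\rvert=np\,\ell^d$, the total is
at most
\[
   3D^2\,2^{pn}\,\lvert A\rvert^{\delta pn\ell^d}M^{pn}\,2^{-sn/8}
   \,\le\,3D^2e^{\beta\lvert\Lambda\rvert}.
\]
Since $\beta<h$, it follows from \eqref{eq:D} and (E2) that these
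patterns have total probability at most $\delta$ once $N$ is large.
Averaging the inequality $\pi'_\xi(W_m)\ge1-\pi_\xi(E_\xi)$, we see
that, with probability at least $1-2\delta\ge\frac12$, the value $\xi$
is regular and $u'\in W_m$. In this event, at least $m/2\ge n/4$ cells
of $w'$ are special. So, the expected proportion of special cells in
$w'$ is at least $\frac18$.

\smallskip
\emph{Step 4: Passage to infinite volume.}
Extend $w$ and $w'$ to $\ZZ^d$ by one fixed letter, and apply
$\alpha^z$ to both, where $z$ is chosen independently and uniformly
from $q\ell\,\{-N,\dots,N-1\}^d$. Let $\rho'$ be a weak limit point of
the resulting laws on $\XX\times\XX$ as $N\to\infty$. It is invariant
under $q\ell\ZZ^d$, and its two configurations almost surely agree
outside the coloured blocks. Its first marginal is $\mu$, and its
second marginal $\nu'$ agrees with $\mu$ on all $2k$-thin sets. Under
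$\nu'$, the cell $Q_{q\ell}$ is special with probability at least
$\frac18$, and each block is atypical with probability at most
$\delta^2$.

To estimate the entropy of this cell, condition on the set of its
atypical blocks and on whether it is special. There are at most
$2^{p+1}$ possibilities. If $j$ blocks are atypical, at most
$\lvert A\rvert^{j\ell^d}M^p$ patterns remain. For a special cell,
this bound improves by a factor $2^{1-s}$, by Lemma~\ref{lem:disc}.
Consequently,
\[
   H(\nu'_{Q_{q\ell}})\,\le\,(p+1)\log2
   +\delta^2p\,\ell^d\log\lvert A\rvert+p\log M-\frac{s-1}{8}\log2
   \,\le\,(q\ell)^d\beta .
\]

Let $\rho$ be the average of the translates of $\rho'$ over
$Q_{q\ell}$. It is invariant under $\ZZ^d$, with first marginal $\mu$.
Its second marginal $\bar\nu$ satisfies $\bar\nu\sim_{2k}\mu$ and, by
(E4), $h(\bar\nu)\le\beta$. Moreover, $\rho$-almost every pair of
configurations differs on a set of upper density at most $r/p$.

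Now, decompose $\rho$ into ergodic components. Almost every component
has first marginal $\mu$, because $\mu$ is ergodic, and gives
probability at most $r/p$ to a disagreement at the origin, by the
ergodic theorem. The second marginals $\nu$ of the components form the
ergodic decomposition of $\bar\nu$. Almost all of them satisfy
$h(\nu)\ge h-\varepsilon$ by (E3), and $\nu\sim_k\mu$ by
Lemma~\ref{lem:components}. By (E1), those with
$h(\nu)\le\beta<(1-\kappa)h$ have positive measure, so some $\nu$ has
all the required properties.
\end{proof}

\section{Homometric systems with prescribed entropy}\label{sec:main}

It remains to reach a given entropy exactly. For this, we use a
category argument of a kind that is common in the study of
intermediate entropies; compare \cite{Sun}.

\begin{theorem}\label{thm:main}
  Let $A$ be a finite alphabet, let $d,k\ge1$, and let $\mu$ be an
  ergodic shift-invariant probability measure on $A^{\ZZ^d}$. For
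  every $t\in[0,h(\mu)]$, there is an ergodic measure $\nu$ with
  \[
      \nu\sim_k\mu\qquad\text{and}\qquad h(\nu)=t .
  \]
  In particular, $\nu$ and $\mu$ have the same marginal on every set
  of at most $k$ sites. Such measures form a dense $G_\delta$ subset
  of
  \[
     \cE\,=\,\{\nu\in\cM\mid \nu\text{ is ergodic},\
     \nu\sim_k\mu,\ h(\nu)\ge t\}.
  \]
\end{theorem}

\begin{proof}
The set $\cE$ contains $\mu$. By (E1), it is the intersection of a
closed subset of $\cM$ with a $G_\delta$ subset, and hence a Baire
space. Again by (E1), the sets $\{\nu\in\cE\mid h(\nu)<t+1/j\}$ with
$j\in\NN$ are open in $\cE$. It suffices to show that they are dense.

Let $\nu_0\in\cE$ and $N\in\NN$, and put $k'=\max(k,N^d)$. Any measure
$\nu\sim_{k'}\nu_0$ agrees with $\nu_0$ on $Q_N$ and satisfies
$\nu\sim_k\mu$. Density therefore follows once we know that
\[
    t'\,:=\,\inf\{h(\nu)\mid\nu\in\cE,\ \nu\sim_{k'}\nu_0\}
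\]
equals $t$. Suppose that $t'>t$, and let $\kappa$ be the constant of
Proposition~\ref{prop:step} for $k'$ and $\varepsilon=t'-t$. Since
$t'>0$, we can choose $\nu_1\in\cE$ with $\nu_1\sim_{k'}\nu_0$ and
$(1-\kappa)h(\nu_1)<t'$. The proposition gives an ergodic
$\nu_2\sim_{k'}\nu_1$ with
\[
    t\,\le\,h(\nu_1)-\varepsilon\,\le\,h(\nu_2)\,<\,t' .
\]
Then, $\nu_2\in\cE$ and $\nu_2\sim_{k'}\nu_0$, which contradicts the
definition of $t'$.
\end{proof}

In view of \eqref{eq:corr}, the consequence for the inverse problem is
immediate.

\begin{coro}\label{coro:diffract}
  Let $\mu$ be ergodic, $k\ge2$ and $t\in[0,h(\mu)]$. There is an
  ergodic measure $\nu$ of entropy $t$ such that, for every choice of
  weights, the Dirac combs of $\mu$ and of $\nu$ almost surely have the
  same autocorrelation, the same diffraction measure, and the same
  $n$-point correlations for all $n\le k$. In particular, an ergodic
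  measure that is determined, among all ergodic measures, by its
  correlations up to some finite order has zero entropy. \qed
\end{coro}

The relation between Ledrappier's shift and coin tossing extends as
follows.

\begin{coro}\label{coro:rank}
  Let $\mu$ be ergodic with $h(\mu)>0$, and let $k\in\NN$. There is an
  ergodic $\nu\sim_k\mu$ of entropy rank exactly $d-1$. If $\mu$ is
  carried by a given subshift of finite type, $\nu$ can be chosen on
  the same subshift.
\end{coro}

\begin{proof}
Take $t=0$ in Theorem~\ref{thm:main}. The marginals of $\nu$ on
subgroups of finite index then have zero entropy, so the rank is at
most $d-1$. For $d\ge2$, the marginal of $\nu$ on
$\ZZ^{d-1}\times\{0\}$ equals that of $\mu$, whose entropy is at least
$h(\mu)$ by subadditivity. For the last claim, first increase $k$
until each forbidden pattern has at most $k$ sites.
\end{proof}

\begin{remark}[Non-ergodic measures]
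For any $\mu\in\cM$ and $t\in[0,h(\mu)]$, there is still some
$\nu\in\cM$ with $\nu\sim_k\mu$ and $h(\nu)=t$. Indeed, the pairs
$(\mu^*,\nu^*)$ of ergodic measures with $\nu^*\sim_k\mu^*$ and
$h(\nu^*)=0$ form a Borel set. By Theorem~\ref{thm:main} and the
Jankov--von Neumann theorem \cite[Thm.~18.1]{Ke}, one can select
$\nu^*$ as a universally measurable function of $\mu^*$. Integration
over the ergodic decomposition of $\mu$ settles the case $t=0$, by
(E1). Convex combinations with $\mu$ give the other values.
\end{remark}

\section{A system that is determined by its correlations}\label{sec:sharp}

Coin tossing is also homometric to systems of entropy rank $0$, namely
to products of Rudin--Shapiro combs \cite{HB}. One might thus hope to
lower the rank in Corollary~\ref{coro:rank}. To see that this is
impossible in general, let $\cP_m$ denote the linear span of the
functions on $\XX$ that depend on at most $m$ sites.

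\begin{lemma}\label{lem:determined}
  Let $\mu\in\cM$ be such that $\cP_m$ is dense in $L^2(\mu)$. If
  $\nu\in\cM$ agrees with $\mu$ on all sets of at most $2m+2$ sites,
  then $\nu=\mu$.
\end{lemma}

\begin{proof}
The elements of $\cP_{m+1}$ have the same norm in $L^2(\mu)$ and in
$L^2(\nu)$. The identity on $\cP_{m+1}$ thus extends to a linear
isometry $\Theta\colon L^2(\mu)\to L^2(\nu)$. If $g$ depends on one
site, we have $\Theta(gf)=g\,\Theta(f)$ for $f\in\cP_m$, and hence for
all $f\in L^2(\mu)$ by continuity. By induction, $\Theta(f)=f$
whenever $f$ is the indicator function of a cylinder set. Comparing
norms gives $\nu(f)=\mu(f)$.
\end{proof}

\begin{prop}\label{prop:sharp}
  For each $d\ge2$, there is an ergodic measure $\mu$ on a
  $\ZZ^d$-shift with four letters that has entropy rank $d-1$ and is
  determined by its marginals on sets of at most six sites. Its
  support is not uniquely ergodic.
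\end{prop}

\begin{proof}
Let $v\in\{\pm1\}^{\ZZ^{d-1}}$ be given by fair coin tossing, and
write $v^S=\prod_{x\in S}v_x$. Enumerate the non-empty finite subsets
of $\ZZ^{d-1}$ as $S_1,S_2,\dots$, and consider the arcs
$I_i=[2^{-i},2^{1-i})$ in $\RR/\ZZ$. Fix an irrational $b\in(0,1)$,
and let $\vartheta\in\RR/\ZZ$ be uniform and independent of $v$. For
$(x,j)\in\ZZ^{d-1}\times\ZZ$, set
\[
   w_{(x,j)}\,=\,\bigl(\one_{[0,b)}(\vartheta+jb),\,v^{x+S_i}\bigr),
   \qquad\text{where $i$ is defined by }\vartheta+jb\in I_i .
\]
The law $\mu$ of $w$ is ergodic, as a factor of the ergodic action in
which $\ZZ^{d-1}$ shifts $v$ and $\ZZ$ rotates $\vartheta$.

No Fourier coefficient of $\one_{[0,b)}$ vanishes, so its translates
by multiples of $b$ span a dense subspace of $L^2(\RR/\ZZ)$. Hence,
$g(\vartheta)$ lies in the closure of $\cP_1$ for every square
integrable $g$. If $g$ is supported in $I_i-jb$, then
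$g(\vartheta)\,v^{S_i}$ is the product of $g(\vartheta)$ with the
second component of $w_{(0,j)}$, and thus lies in the closure of
$\cP_2$. For each $i$, finitely many of the arcs $I_i-jb$ cover the
circle, so the restriction on the support can be dropped. The
functions $g(\vartheta)$ and $g(\vartheta)\,v^{S_i}$ span a dense
subspace of the square integrable functions of $(\vartheta,v)$. So,
$\cP_2$ is dense in $L^2(\mu)$, and Lemma~\ref{lem:determined}
applies. In particular, $h(\mu)=0$ by Theorem~\ref{thm:main}.

Given $\vartheta$, the second components on the hyperplane $j=0$ are
the variables $v^{x+S_i}$ with $i$ fixed. Every non-empty product of
distinct ones is a non-trivial character, because the group ring
$\FF_2[\ZZ^{d-1}]$ has no zero divisors. They are thus independent
fair signs. The marginal on this hyperplane has entropy at least
$\log2$, and the rank is $d-1$.

Finally, on any finite set of sites, all second components equal $1$
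with positive probability. The configurations in the support whose
second components all equal $1$ therefore form a non-empty subshift.
It is a $\mu$-null set, and carries another invariant measure.
\end{proof}

\begin{remark}[Sharpness]
Add an independent layer of coin tossing to this example. The result
is an ergodic measure of positive entropy, and every invariant measure
with the same six-site marginals projects letter by letter onto the
measure of Proposition~\ref{prop:sharp}. It therefore has entropy rank
at least $d-1$, and is not carried by a uniquely ergodic subshift. So,
the rank in Corollary~\ref{coro:rank} cannot be lowered, and
Theorem~\ref{thm:main} has no uniquely ergodic version in general.

Nor can the range of $t$ be enlarged in general. When $\mu$ is i.i.d.,
any $\nu\sim_k\mu$ satisfies $h(\nu)\le H(\nu_{\{0\}})=h(\mu)$, so
$[0,h(\mu)]$ is precisely the set of entropies that occur.
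\end{remark}

\begin{remark}[Continuous alphabets]
Theorem~\ref{thm:main} fails for the alphabet $\SSS^1$. Take a measure
isomorphism $F$ from the fair coin tossing space $\{\pm1\}^{\ZZ^d}$ to
$\SSS^1$ with the uniform distribution, and set $w_x=F(\alpha^xv)$.
This process has entropy $\log2$. Since each $w_x$ is a function of
$w_0$, it is determined by its two-site marginals, or equivalently by
its generalised two-point correlations in the sense of \cite{BW}.
\end{remark}

\section{Further remarks and outlook}

For lattice systems with finitely many types of scatterers,
correlations of bounded order can give upper bounds on the entropy,
but never a positive lower bound. Any inference of positive entropy
from such data must therefore rest on an additional assumption on the
structure, such as a Gibbs property or a maximum entropy principle.

Our measures are obtained by compactness and category arguments. In
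contrast to the examples of \cite{BW,EW,F}, they are not explicit, and
we make no claim about their mixing properties. It is natural to ask
whether $\nu$ can be chosen to be mixing, or weakly mixing, whenever
$\mu$ is. We also do not know whether the hyperplanes of all rational
directions can be treated simultaneously, since the colouring in
Section~\ref{sec:step} needs $\Phi$ to be finite. Finally, the
arguments of Section~\ref{sec:finite} make no reference to the
lattice, which suggests looking for a version of
Theorem~\ref{thm:main} for Delone sets of finite local complexity.

\begin{thebibliography}{99}

\bibitem{BG}
M.~Baake and U.~Grimm,
Kinematic diffraction is insufficient to distinguish order from
disorder, \emph{Phys.\ Rev.\ B} \textbf{79} (2009), 020203(R);
arXiv:0810.5750.

\bibitem{BG2}
M.~Baake and U.~Grimm,
A comment on the relation between diffraction and entropy,
\emph{Entropy} \textbf{14} (2012), 856--864; arXiv:1205.0392.

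\bibitem{BLR}
M.~Baake, D.~Lenz and C.~Richard,
Pure point diffraction implies zero entropy for Delone sets with
uniform cluster frequencies, \emph{Lett.\ Math.\ Phys.} \textbf{82}
(2007), 61--77; arXiv:0706.1677.

\bibitem{BW}
M.~Baake and T.~Ward,
Planar dynamical systems with pure Lebesgue diffraction spectrum,
\emph{J.\ Stat.\ Phys.} \textbf{140} (2010), 90--102; arXiv:1003.1536.

\bibitem{BNS}
L.~Babai, N.~Nisan and M.~Szegedy,
Multiparty protocols, pseudorandom generators for logspace, and
time-space trade-offs, \emph{J.\ Comput.\ System Sci.} \textbf{45}
(1992), 204--232.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os,
Littlewood-type problems on $[0,1]$,
\emph{Proc.\ London Math.\ Soc.} \textbf{79} (1999), 22--46.

\bibitem{CFKMP}
A.~Chattopadhyay, Y.~Filmus, S.~Koroth, O.~Meir and T.~Pitassi,
Query-to-communication lifting using low-discrepancy gadgets,
\emph{SIAM J.\ Comput.} \textbf{50} (2021), 171--210; arXiv:1904.13056.

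\bibitem{DM}
X.~Deng and R.\,V.~Moody,
Dworkin's argument revisited: point processes, dynamics, diffraction,
and correlations, \emph{J.\ Geom.\ Phys.} \textbf{58} (2008),
506--541; arXiv:0712.3287.

\bibitem{EW}
M.~Einsiedler and T.~Ward,
Asymptotic geometry of non-mixing sequences,
\emph{Ergodic Theory Dynam.\ Systems} \textbf{23} (2003), 75--85;
arXiv:math/0204174.

\bibitem{F}
L.~Flaminio,
Mixing $k$-fold independent processes of zero entropy,
\emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{118} (1993), 1263--1269.

\bibitem{HG}
J.~H{\aa}stad and M.~Goldmann,
On the power of small-depth threshold circuits,
\emph{Comput.\ Complexity} \textbf{1} (1991), 113--129.

\bibitem{Hof}
A.~Hof,
On diffraction by aperiodic structures,
\emph{Commun.\ Math.\ Phys.} \textbf{169} (1995), 25--43.

\bibitem{HB}
M.~H\"offe and M.~Baake,
Surprises in diffuse scattering,
\emph{Z.\ Kristallogr.} \textbf{215} (2000), 441--444.

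\bibitem{Ke}
A.\,S.~Kechris,
\emph{Classical Descriptive Set Theory}, Springer, New York (1995).

\bibitem{K}
G.~Keller,
\emph{Equilibrium States in Ergodic Theory},
Cambridge University Press, Cambridge (1998).

\bibitem{L}
F.~Ledrappier,
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant,
\emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A-B} \textbf{287} (1978),
A561--A563.

\bibitem{LM}
D.~Lenz and R.\,V.~Moody,
Extinctions and correlations for uniformly discrete point processes
with pure point dynamical spectra, \emph{Commun.\ Math.\ Phys.}
\textbf{289} (2009), 907--923; arXiv:0902.0567.

\bibitem{M}
S.~Muroga,
\emph{Threshold Logic and its Applications}, Wiley, New York (1971).

\bibitem{N}
N.~Nisan,
The communication complexity of threshold gates, in:
\emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1,
J\'anos Bolyai Math.\ Soc., Budapest (1993), 301--315.

\bibitem{Sun}
P.~Sun,
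Ergodic measures of intermediate entropies for dynamical systems with
the approximate product property, arXiv:1906.09862.

\bibitem{YZ}
G.~Yang and J.~Zhang,
Deterministic lifting theorems for one-way number-on-forehead
communication, arXiv:2506.12420.

\end{thebibliography}

\end{document}
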